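\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\def\barB{\overline{B}}
\def\GP{\mathcal{GP}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\M{\mathcal{M}}
\def\Pol{\mathcal{P}}
\def\U{\mathcal{U}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}
\def\re{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\renewcommand{\emph}{\textbf}

\title[Universality of fibers and Gleason parts]{Universality of fibers and Gleason parts for an algebra of holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

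\begin{document}

\begin{abstract}
Let $2<p<\infty$ and let $\A_u(B_{\ell_p})$ be the algebra of uniformly continuous holomorphic functions on the unit ball of $\ell_p$. We prove that every separable uniform algebra is the restriction of $\A_u(B_{\ell_p})$ to a generalized peak set, and that this set can be placed in any interior \emph{fiber} of the spectrum. Hence each interior fiber contains $2^{\mathfrak c}$ exact copies of every \emph{Gleason part} of every separable uniform algebra. In particular, a nonempty metrizable space is homeomorphic to a Gleason part of $\A_u(B_{\ell_p})$ if and only if it is $\sigma$-compact, there are nontrivial parts without analytic discs, and there are parts lying entirely in the corona. The theorem is false for $p=2$.
\end{abstract}

\maketitle

\section{Introduction}

Gleason \cite{Gle} introduced \emph{parts} in the hope that they would locate the analytic structure in the spectrum of a uniform algebra. For $\mathcal H^\infty$ of the disc this hope was fulfilled by Hoffman \cite{Hof}: each part is a point or an analytic disc. For general uniform algebras it fails. Garnett \cite{Gar} showed that every $\sigma$-compact completely regular space is a part of some uniform algebra, and Izzo and Papathanasiou \cite{IP} obtained the same with no analytic discs in the spectrum. These algebras are built for the purpose, and one may still expect good behaviour from algebras of holomorphic functions on convex domains.

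Let $X$ be a complex Banach space and let $\A_u(B_X)$ be the algebra of uniformly continuous holomorphic functions on its open unit ball. If $X$ is finite dimensional and strictly convex, the spectrum is the closed ball, the open ball is one part, and the other parts are points. In infinite dimensions, as Aron, Cole and Gamelin \cite{ACG} showed, the spectrum can be much larger. It splits into \emph{fibers} $\M_z$, each formed by the homomorphisms that agree with a point $z\in\barB_{X''}$ on linear functionals. Much work has gone into finding discs and balls in the fibers of this and related algebras; see, for instance, \cite{ADLM,AFGM,CGJ,Far}.

For $X=\ell_p$, $1<p<\infty$, the parts inside the fibers were studied by Dimant, Lassalle and Maestre \cite{DLM} and by Carando, Dimant and Rodr\'iguez \cite{CDR}. The main theorem of \cite{CDR} for these spaces says that each fiber over a point of the open ball contains $2^{\mathfrak c}$ parts. Each of the parts found there has exactly one element in the closure of the evaluations, and no nontrivial part is exhibited other than that of the origin. So the number of parts is known, but their nature is not. Among the questions listed in \cite[Sect.~2]{DLM} are which parts are nontrivial and when a part meets a fiber in a disc or a ball.

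We show that for $p>2$ everything that can happen in a separable uniform algebra does happen. Given such an algebra $\B$ and a point $z\in B_{\ell_p}$, there is a generalized peak set $E\subset\M_z$ with
\[
\A_u(B_{\ell_p})|_E\cong\B .
\]
Each part of $\B$ thereby becomes a whole part of $\A_u(B_{\ell_p})$, with the same topology, metric and analytic structure. This determines the metrizable parts up to homeomorphism. It also shows that Gleason's hope fails for the usual ball of $\ell_3$, where there are, for example, parts with exactly two points.

The difficulty is to force a vector of $\ell_p$, by means of peak functions, to encode a parameter $\zeta$ from a prescribed compact set, in such a way that polynomials can read $\zeta$ but not $\overline\zeta$. For this we borrow from complexity theory the idea of a locally checkable proof of proximity \cite{BGHSV,DR} which reveals nothing beyond its own validity \cite{DFKNS,IW}. Our version combines the long code \cite{BGS}, the linearity test \cite{BLR,BCHKS} and secret sharing in the manner of \cite{IKOS}. We prove what we need from these techniques. The use of one escaping coordinate to reach the fiber over $z$ comes from \cite{CDR,DLM}.

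Section 2 contains the definitions and three general lemmas. In Section 3 we prove the main result, Theorem \ref{thm:main}, and derive its consequences for parts, strong boundary points and the corona. In Section 4 we show that the theorem fails for $p=2$. We do not decide whether it holds for $1<p<2$.

\section{Preliminaries and general results}

We write $B_X$, $\barB_X$ and $S_X$ for the open unit ball, the closed unit ball and the unit sphere of $X$. A product of two normed spaces carries the maximum norm unless another norm is specified. Let $\Pol_m(X)$ be the space of continuous polynomials of degree at most $m$, with the supremum norm on $\barB_X$. The union of these spaces is dense in $\A_u(B_X)$. Every $P\in\Pol_m(X)$ satisfies $|P(x)|\le\|P\|\max(1,\|x\|)^m$, and is Lipschitz on $\barB_X$ with constant $C_m\|P\|$.

\subsection*{\textsc{Fibers and Gleason parts}}
A \emph{uniform algebra} on a compact Hausdorff space $K$ is a closed unital subalgebra $A$ of $C(K)$ which separates points. It is separable if and only if $K$ is metrizable. We regard $K$ as a subset of the spectrum $\M(A)$, and elements of $A$ as functions on $\M(A)$. The \emph{Gleason distance} is the norm distance of $A'$, and the \emph{Gleason part} of $\varphi\in\M(A)$ is
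\[
\GP(\varphi)=\{\psi\in\M(A):\|\varphi-\psi\|<2\}.
\]
An \emph{analytic disc} is an injective map from the open unit disc to $\M(A)$ whose composition with each element of $A$ is holomorphic.

For $z\in\barB_{\ell_p}$, $1<p<\infty$, the fiber $\M_z$ is the set of $\varphi\in\M(\A_u(B_{\ell_p}))$ with $\varphi(x')=x'(z)$ for all $x'\in\ell_p'$. The \emph{corona} is the complement of the $w^*$-closure of the set of evaluations $\delta_x$, $x\in\barB_{\ell_p}$.

\subsection*{\textsc{Peak sets}}
A set $E\subset\M(A)$ is a \emph{peak set} if some $f\in A$ equals $1$ on $E$ and has modulus less than $1$ elsewhere. A \emph{generalized peak set} is a nonempty intersection of peak sets. Those with one element are the \emph{strong boundary points}. We use two classical facts \cite[Sect.~II.12]{Gam}.
\begin{itemize}
\item (Glicksberg) A nonempty closed set $E$ is a generalized peak set if and only if $\mu|_E$ annihilates $A$ for every regular measure $\mu$ on $\M(A)$ that annihilates $A$.
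\item If $E$ is a generalized peak set, the quotient norm on $A|_E$ equals the supremum norm on $E$.
\end{itemize}
By the second fact, $A$ and $A|_E$ define the same Gleason distance on $E$. Moreover, $E$ is a union of Gleason parts of $A$. Indeed, if $\|f\|=\varphi(f)=1>|\psi(f)|$, then composing $f$ with automorphisms of the disc gives $\|\varphi-\psi\|=2$.

\subsection*{\textsc{General results}}
We will recognize peak sets through the following criterion.

\begin{lem}\label{lem:criterion}
Let $\Phi:A\to\B$ be a contractive unital homomorphism of uniform algebras with dense range. Suppose that there are a constant $C_0$ and a net $(h_\alpha)\subset A$ such that $\|h_\alpha\|\le C_0$, $\Phi h_\alpha=1$ and
\[
\limsup_\alpha\|h_\alpha f\|\le C_0\|\Phi f\|\qquad(f\in A).
\]
Then $\Phi$ is onto, and $\psi\mapsto\psi\circ\Phi$ is a homeomorphism of $\M(\B)$ onto a generalized peak set of $A$.
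\end{lem}

\begin{proof}
Since $f-h_\alpha f\in\ker\Phi$, the induced map $A/\ker\Phi\to\B$ is bounded below. Hence $\Phi$ is onto, and its adjoint is a homeomorphism of $\M(\B)$ onto the common zero set $E$ of $\ker\Phi$. If $F$ is compact and disjoint from $E$, there are $f_1,\dots,f_k\in\ker\Phi$ with $\max_j|f_j|\ge1$ on $F$. So $h_\alpha\to0$ uniformly on $F$, while $h_\alpha=1$ on $E$. If $\mu$ annihilates $A$, regularity gives $\int_Ef\,d\mu=\lim_\alpha\int h_\alpha f\,d\mu=0$ for all $f\in A$, and Glicksberg's theorem applies.
\end{proof}

\begin{notation}
Until the end of Section 3 we fix $2<p<\infty$, with conjugate exponent $p'$, and put
\[
d=\lfloor p\rfloor\ge2,\qquad\gamma=\frac{d+1}{p}-1>0.
\]
The letters $c,C$ denote positive constants depending only on $p$, and $C_m$ may also depend on $m$. Given finitely or countably many normed spaces $Y_i$ and weights $w_i>0$ with sum $1$, their \emph{average} is their $\ell_p$-sum with the norm $(\sum_iw_i\|y_i\|^p)^{1/p}$. We write $L_p^L(Z)$ for the average of $L$ copies of $Z$ with equal weights, and $L_p^L=L_p^L(\C)$. The $L$ components of a vector of $L_p^L(Z)$ are its \emph{blocks}.
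\end{notation}

The next lemma, in the spirit of Lindeberg's replacement argument, says that a bounded polynomial only sees the monomials of degree at most $d$ in each block.

\begin{lem}\label{lem:trunc}
Let $Z$ be finite dimensional and $P\in\Pol_m(L_p^L(Z))$. Let $P^\flat$ be the sum of those monomials of $P$ that have degree at most $d$ in every block. Then $\|P^\flat\|\le C_m\|P\|$, and
\[
|P(y)-P^\flat(y)|\le C_mL^{-\gamma}\|P\|\qquad(y\in(\barB_Z)^L).
\]
\end{lem}

\begin{proof}
Let $\|P\|=1$ and $\|y\|\le1$. Put $t_l=L^{-1/p}\|y_l\|$ and $t=\sum_lt_l^{d+1}\le1$. For $H\subset\{1,\dots,L\}$, let $P_H$ be the sum of the monomials of $P$ that have degree greater than $d$ in each block $l\in H$. Then $P^\flat=\sum_H(-1)^{|H|}P_H$. Also, $P_H(y)=0$ if $|H|>m$ or if $t_l=0$ for some $l\in H$.

In the remaining case, multiply each $y_l$, $l\in H$, by a scalar $\xi_l$ with $|\xi_l|\le1/t_l$. The resulting vector has norm at most $m+1$. Cauchy's inequalities in the variables $\xi_l$ give $|P_H(y)|\le(m+1)^{2m}\prod_{l\in H}t_l^{d+1}$. Summing over $H\ne\emptyset$, we get
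\[
|P(y)-P^\flat(y)|\le(m+1)^{2m}(e^t-1)\le C_mt.
\]
Both assertions follow, since $t\le L^{-\gamma}$ when all the blocks are in $\barB_Z$.
\end{proof}

Finally, we replace a product measure by a finite list of samples, so that each polynomial is close to its mean on all but a few of them. Almost orthogonal tags are attached to the samples. Put $\langle\phi,\phi'\rangle=\frac1L\sum_l\phi(l)\phi'(l)$.

\begin{lem}\label{lem:sample}
Let $Z$ be finite dimensional, let $(\nu_a)_{a\in D}$ be a finite family of finitely supported probabilities on $\barB_Z$, and let $n\in\N$. For all large $L$ there are $y_{a,\lambda}\in(\supp\nu_a)^L$ and $\phi_\lambda\in\{\pm1\}^L$, for $a\in D$ and $1\le\lambda\le L^n$, with the following properties.
\begin{enumerate}[\upshape(a)]
\item $|\langle\phi_\lambda,\phi_{\lambda'}\rangle|\le L^{-1/3}$ if $\lambda\ne\lambda'$.
\item If $m\le n$, $P\in\Pol_m(L_p^L(Z)\times L_p^L)$ and $a\in D$, then
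\[
|P(y_{a,\lambda},\phi_\lambda)-\E_aP|\le\|P\|/n
\]
for all but at most $L^{m+1}$ values of $\lambda$. Here $\E_a$ is the mean for the product of $\nu_a^L$ and the uniform probability on $\{\pm1\}^L$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose all the vectors independently with the indicated laws. By Hoeffding's inequality, (a) fails with probability at most $2L^{2n}\exp(-L^{1/3}/2)$.

Fix $m\le n$, $a\in D$ and $P$ with $\|P\|\le1$. Let $\rho$ be the normalized Hamming distance on $(\supp\nu_a\times\{\pm1\})^L$. For every $\varepsilon>0$, the increments of $P$ on this set are at most $C_m\rho^{1/p}\le\varepsilon+C(\varepsilon,m)\rho$. Hence $\re P$ is within $\varepsilon$ of the $C(\varepsilon,m)$-Lipschitz function $\min_w(\re P(w)+C(\varepsilon,m)\rho(\cdot,w))$, and likewise for the imaginary part. The bounded differences inequality \cite{McD} says that a real $1$-Lipschitz function deviates from its mean by more than $t$ with probability at most $2e^{-2t^2L}$. So there is $\eta>0$, independent of $P$ and $L$, such that the event
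\[
|P(y_{a,\lambda},\phi_\lambda)-\E_aP|>1/(2n)
\]
has probability at most $4e^{-\eta L}$. These events are independent in $\lambda$. For large $L$, the probability that at least $L^{m+1}$ of them occur is therefore at most $(4L^ne^{-\eta L})^{L^{m+1}}\le\exp(-L^{m+1})$.

The space of polynomials in (b) has dimension $O(L^m)$ as $L\to\infty$, so its unit ball has a $1/(4n)$-net with $\exp(O(L^m))$ elements. A union bound over the net, over $a$ and over $m$ shows that (b) also holds with probability tending to $1$.
\end{proof}

\section{The case $2<p<\infty$}

The fibers over points of $S_{\ell_p}$ are singletons (see \cite[Sect.~3]{DLM}). Our main result says that all the other fibers are universal.

\begin{thm}\label{thm:main}
Let $2<p<\infty$, let $z\in B_{\ell_p}$, and let $\B$ be a uniform algebra on a compact metrizable space $K$. Then there are a generalized peak set $E\subset\M_z$ of $\A_u(B_{\ell_p})$ and a homeomorphism $\iota:\M(\B)\to E$ such that:
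\begin{enumerate}[\upshape(a)]
\item $f\mapsto f\circ\iota$ is an isometric isomorphism of $\A_u(B_{\ell_p})|_E$ onto $\B$;
\item $\iota$ preserves the Gleason distance and maps each Gleason part of $\B$ onto a Gleason part of $\A_u(B_{\ell_p})$;
\item $\iota(\psi)$ belongs to the corona if and only if $\psi\notin K$.
\end{enumerate}
Moreover, $\M_z$ contains $2^{\mathfrak c}$ pairwise disjoint sets $E$ with these properties.
\end{thm}

Let $\Delta=\{\xi\in\C:|\xi|\le1/2\}^{\N}$. By choosing a sequence of generators of $\B$, we may assume that $K\subset\Delta$ and that $\B$ is the closure in $C(K)$ of the polynomials in the coordinates $\zeta_1,\zeta_2,\dots$. We also fix a free ultrafilter $\U$ on $\N$.

The proof has four steps. In Proposition \ref{prop:seed} we encode $\zeta\in\Delta$ in a random vector on which the mean of every bounded polynomial is asymptotically holomorphic in $\zeta$. In Proposition \ref{prop:cert} we certify membership in an arbitrary set of such vectors by a quadratic condition, using auxiliary coordinates that give polynomials no new information. Alternating this with Lemma \ref{lem:sample}, we obtain a homomorphism $\A_u(B_{\ell_p})\to\B$ in Proposition \ref{prop:hom}. Finally, in Proposition \ref{prop:peak} we build the functions required by Lemma \ref{lem:criterion}.

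We begin with the sets in which our vectors will lie. Call a compact set $S\subset S_Y$ \emph{exposed with constant $C$} if there is $q\in\Pol_2(Y)$ with $q=1$ on $S$ and
\begin{equation}\label{eq:exposed}
|q(y)|\le C(1+\|y\|^2),\qquad\re q(y)\le\|y\|^p-C^{-1}\dist(y,S)^p\qquad(y\in Y).
\end{equation}
If the sets $S_i\subset Y_i$ are exposed with a common constant, then so is their product in any average of the $Y_i$: take $q=\sum_iw_iq_i$.

We need two scalar inequalities. The first is
\begin{equation}\label{eq:convex}
|w+k|^p\ge|w|^p+p\re(\overline w|w|^{p-2}k)+c(|w|^{p-2}|k|^2+|k|^p)\qquad(w,k\in\C).
\end{equation}
By homogeneity it reduces to $w=1$, where it follows from strict convexity and the behaviour at $k=0$ and at infinity. For the second, let $q_0(\xi)=\frac p2\xi^2-\frac p2+1$. The function
\[
|\xi|^p-\re q_0(\xi)=\Big(|\xi|^p-\frac p2|\xi|^2+\frac p2-1\Big)+p(\operatorname{Im}\xi)^2
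\]
is nonnegative and vanishes only at $\pm1$. Its Hessian is positive definite there, because $p>2$. Thus, with $t=\dist(\xi,\{\pm1\})$,
\begin{equation}\label{eq:signs}
|\xi|^p-\re q_0(\xi)\ge c(t^2+t^p).
\end{equation}
In particular, $\{\pm1\}$ is exposed in $\C$.

Products of signs are real, so they cannot distinguish $\zeta$ from $\overline\zeta$. The following finite set breaks this symmetry.

\begin{lem}\label{lem:Sigma}
There are a weighted $\ell_p$ norm on $\C^{10}$, an exposed set of the form $\Sigma=\{(b,v(b)):b\in\{\pm1\}^4\}\subset\C^4\times\C^6$ and a linear form $u$ on $\C^{10}$ such that $|u|=1$ on $\Sigma$ and
\[
\sum_{y\in\Sigma}u(y)\ell(y)=0\quad\text{for every complex affine function }\ell.
\]
\end{lem}

\begin{proof}
Consider the linear forms on $\C^4$
\[
\alpha=\frac{b_1+ib_2}{\sqrt2},\quad\alpha^*=\frac{b_1-ib_2}{\sqrt2},\quad\beta=\frac{b_3+ib_4}{\sqrt2},\quad\beta^*=\frac{b_3-ib_4}{\sqrt2}.
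\]
On $\{\pm1\}^4$ they are unimodular, $\alpha^2=ib_1b_2$, $\beta^2=ib_3b_4$ and $\alpha^4=\beta^4=-1$. Let $J(\xi)=\overline\xi|\xi|^{p'-2}$, a multiplicative function. The numbers
\[
a=\sum_{\omega^4=1}J(1+2\omega),\qquad a'=2\sum_{\omega^4=1}J(2+\omega)
\]
are positive. Put
\[
F_l=\alpha+2i^l\beta\quad(1\le l\le4),\qquad F_5=a^{1/p'}\alpha^*,\qquad F_6=(a')^{1/p'}\beta^*,
\]
and let $v_l(b)=J(F_l(b))\ne0$ for $b\in\{\pm1\}^4$. Then $\overline{v_l}|v_l|^{p-2}=F_l$ and $|v_l|^p=v_lF_l$.

Since $(\beta/\alpha)^4=1$, we have $\sum_{l\le4}v_l=a\alpha^*$ and $\sum_{l\le4}2i^lv_l=a'\beta^*$. Hence the quadratic form $R=a\alpha\alpha^*+a'\beta\beta^*$ satisfies
\[
\sum_{l=1}^6v_l(b)F_l(h)=dR(b)(h)\qquad(b\in\{\pm1\}^4,\ h\in\C^4).
\]
Taking $h=b$ gives $\sum_l|v_l(b)|^p=2(a+a')$. Define a polynomial on $\C^4\times\C^6$ by
\[
G(x,w)=p\Big(\sum_lw_lF_l(x)-R(x)\Big)+(2-p)(a+a').
\]
Write an arbitrary point as $(x,w)=(b+h,v(b)+k)$, where $b$ is a sign vector nearest to $x$. The identity above gives
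\[
G(x,w)=\sum_l|v_l(b)|^p+p\sum_lF_l(b)k_l+p\sum_lk_lF_l(h)-pR(h).
\]
By \eqref{eq:convex},
\[
\sum_l|w_l|^p-\re G(x,w)\ge c(|k|^2+|k|^p)-C(|h||k|+|h|^2)\ge c|k|^p-C|h|^2,
\]
with a larger $C$ in the last expression. Multiply this by a small $\eta>0$ and add \eqref{eq:signs} for the four coordinates of $x$. We obtain
\[
\sum_j|x_j|^p+\eta\sum_l|w_l|^p-\re\Big(\sum_jq_0(x_j)+\eta G(x,w)\Big)\ge c(|h|^p+|k|^p).
\]
After division by $4+2\eta(a+a')$, this shows that $\Sigma$ is exposed.

Now expand $J(1+2\omega)=\sum_{k=0}^3c_k\omega^k$ on the fourth roots of unity. For $l\le4$,
\[
v_l=\sum_{k=0}^3c_ki^{lk}\alpha^{-k-1}\beta^k.
\]
The four functions $\alpha^{-k-1}\beta^k$ are $\alpha^*$, $-i\beta b_1b_2$, $-i\alpha b_3b_4$ and $\beta^*$. With $r=p'-2<0$ we have
\[
4c_2=3^{r+1}-1-2\cdot5^{r/2}=(3^r-1)+2(3^r-5^{r/2})<0.
\]
So $u=\alpha b_3b_4$ is a multiple of $\sum_{l\le4}(-1)^lv_l$, and is thus the restriction to $\Sigma$ of a linear form. On $\Sigma$, every affine function is a combination of $1,b_1,\dots,b_4$, $\beta b_1b_2$ and $u$. The first six are combinations of Walsh functions that do not occur in $u$, and $u^2=ib_1b_2$. In each case the product with $u$ has sum zero.
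\end{proof}

Let $Z_*$ be the average, with equal weights, of $\C^{10}$ and $d-1$ copies of $\C$. Let $\mu_0$ be the uniform probability on $\Sigma\times\{\pm1\}^{d-1}\subset Z_*$, and put
\[
H(y,t)=u(y)\,t_1\cdots t_{d-1}.
\]
Then $\int\chi H\,d\mu_0=0$ for every monomial $\chi$ of degree at most $d$. Indeed, the integral vanishes unless each $t_j$ occurs in $\chi$, and in that case $\chi$ has degree at most one in $y$ and Lemma \ref{lem:Sigma} applies. Therefore, for $|\xi|\le1/2$,
\[
d\mu_\xi=(1+\xi\overline H+\overline\xi H)\,d\mu_0
\]
is a probability, and
\begin{equation}\label{eq:moments}
\int H\,d\mu_\xi=\xi,\qquad\int\chi\,d\mu_\xi=\int\chi\,d\mu_0+\xi\int\chi\overline H\,d\mu_0\quad(\deg\chi\le d).
\end{equation}
Let $Z_n$ be the average of $n$ copies of $Z_*$, with weights proportional to $2^{-r}$, $1\le r\le n$. For $\zeta\in\Delta$ put $\mu_{n,\zeta}=\mu_{\zeta_1}\times\dots\times\mu_{\zeta_n}$.

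\begin{prop}\label{prop:seed}
Let $L_n\to\infty$ and let $P_n\in\Pol_m(L_p^{L_n}(Z_n))$ be a bounded sequence. Then the functions $\zeta\mapsto\int P_n\,d\mu_{n,\zeta}^{L_n}$ converge along $\U$, uniformly on $K$, to an element of $\B$. Every coordinate function $\zeta_r$ is obtained in this way.
\end{prop}

\begin{proof}
By Lemma \ref{lem:trunc} we may replace $P_n$ by $P_n^\flat$. By independence and \eqref{eq:moments}, the integrals are then holomorphic polynomials in $\zeta_1,\dots,\zeta_n$. The measures $\mu_\xi$ and $\mu_{\xi'}$ can be coupled so that they differ with probability at most $|\xi-\xi'|$. Hence the integrals at $\zeta$ and at $\zeta'$ differ by at most
\[
C_m\|P_n\|\Big(\sum_r2^{-r}|\zeta_r-\zeta_r'|\Big)^{1/p}.
\]
The first assertion follows from the Arzel\`a--Ascoli theorem. For the second, take $P_n(y)=L_n^{-1}\sum_lH(y_{l,r})$ for $n\ge r$, where $y_{l,r}$ is the $r$th component of the $l$th block. This sequence is bounded, because $H$ has degree $d\le p$.
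\end{proof}

We turn to the second step. A \emph{cube} is a finite product of copies of $\{\pm1\}$ and $\Sigma$, regarded as a subset of an average of the corresponding copies of $\C$ and $\C^{10}$. All cubes are exposed with the same constant. It is essential that the constants in the next result depend neither on the cube nor on the set $D$.

\begin{prop}\label{prop:cert}
Let $Q\subset Y$ be a cube and let $\emptyset\ne D\subset Q$. There are a finite probability space $\Omega$, probabilities $(\nu_x)_{x\in D}$ on the cube $\{\pm1\}^\Omega\subset Z=L_p(\Omega)$, and $V\in\Pol_2(Y\times Z)$ with $\|V\|\le C$, such that:
\begin{enumerate}[\upshape(a)]
\item $V(x,y)\ge\dist(x,D)^p$ for all $x\in Q$ and $y\in\{\pm1\}^\Omega$;
\item $V(x,y)=0$ for all $x\in D$ and $y\in\supp\nu_x$;
\item for all $L,m$ and $P\in\Pol_m(Y\times L_p^L(Z))$ there is $P'\in\Pol_m(Y)$ with $\|P'\|\le C_m\|P\|$ and
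\[
\Big|\int P(x,y)\,d\nu_x^L(y)-P'(x)\Big|\le C_mL^{-\gamma}\|P\|\qquad(x\in D).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $I$ be the set of sign coordinates of $Q$: one for each factor $\{\pm1\}$ and four for each factor $\Sigma$. We make $I$ a probability space by dividing the weight of each factor equally among its sign coordinates. Then $\|(x_i)_{i\in I}\|_{L_p(I)}\le C\|x\|$ on $Y$, and
\begin{equation}\label{eq:hamming}
\|x-x'\|^p\le C\Pr\nolimits_i(x_i\ne x_i')\qquad(x,x'\in Q).
\end{equation}
Throughout the proof we identify a bit $b\in\F_2$ with the sign $(-1)^b$.

\smallskip
\emph{First step: local equations.} Let $W$ be the ring of all functions $D\to\F_2$, and let $\pi_i\in W$ be the $i$th sign coordinate. For $w:W\to\F_2$ and $x\in Q$, consider the following equations over $\F_2$:
\begin{align*}
w(f)+w(g)+w(f+g)&=0, & w(f)w(g)+w(h)+w(h+fg)&=0,\\
w(h)+w(h+1)+1&=0, & w(h)+w(h+\pi_i)+x_i&=0.
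\end{align*}
Let $\mathcal E$ be the probability space of equations obtained by choosing $f,g,h\in W$ and one of the four types uniformly, and $i\in I$ according to its weight, all independently. Write $i(e)$ for the index chosen for $e\in\mathcal E$. Each argument of $w$ above is uniformly distributed on $W$. If $x\in D$, then $w_x(f)=f(x)$ solves all the equations.

Conversely, suppose that $(w,x)$ violates a random equation with probability at most $\eta/4$. We claim that
\begin{equation}\label{eq:sound}
\Pr\nolimits_i(x_i\ne x_i')\le20\eta\quad\text{for some }x'\in D.
\end{equation}
We may assume $\eta<1/20$. Each type is violated with probability at most $\eta$. By the first type, the Fourier coefficients $a_\ell$ of $(-1)^w$ satisfy $1-2\eta\le\sum_\ell a_\ell^3\le\max_\ell a_\ell$. So $w$ differs from some linear map $\ell:W\to\F_2$ on at most a fraction $\eta$ of $W$. By the second type, the bilinear form $\ell(f)\ell(g)+\ell(fg)$ is nonzero with probability at most $5\eta<1/4$. A nonzero bilinear form over $\F_2$ is nonzero with probability at least $1/4$, so $\ell$ is multiplicative. The third type gives $\ell(1)=1$. Hence $\ell=w_{x'}$ for some $x'\in D$, and the fourth type gives $\Pr_i(x_i\ne x_i')\le3\eta$.

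\smallskip
\emph{Second step: the polynomial $V$.} Substitute $w=\sigma_1+\dots+\sigma_{2d+1}$, where $\sigma_k:W\to\F_2$. We call the bits $\sigma_k(f)$ \emph{shares}. Each equation $e$ takes the form
\[
m_1+\dots+m_M=0,
\]
where each $m_j$ is a constant, the bit $x_{i(e)}$, a share or a product of two shares. By adding zero terms we make $M$ depend only on $d$. Call an $M\times(d+1)$ matrix over $\F_2$ \emph{admissible} if its row sums are $m_1,\dots,m_M$ and its column sums are zero. Such a matrix exists if and only if $e$ holds.

Each row or column condition says that a certain tuple $\xi$ of boundedly many bits belongs to a certain set $\mathcal R$. For a column, $\xi$ consists of its entries. For the $j$th row, it consists of its entries and the bits occurring in $m_j$. For each such condition introduce new bits $(\epsilon_\rho)_{\rho\in\mathcal R}$. Reading bits as the real numbers $0$ and $1$, form the expression
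\[
\Big(1-\sum_{\rho\in\mathcal R}\epsilon_\rho\Big)^2+\Big\|\xi-\sum_{\rho\in\mathcal R}\epsilon_\rho\rho\Big\|_2^2.
\]
It is a quadratic polynomial in the corresponding signs, with nonnegative integer values. It vanishes exactly when $\xi\in\mathcal R$ and $\epsilon$ is the indicator of $\xi$.

Let $t_e\in\{\pm1\}^R$ list the entries of a matrix for $e$ together with all these new bits. We pad it with unused signs so that $R$ depends only on $d$. Let $V_e$ be the sum of the above expressions over all rows and columns. Then $V_e\ge1$ whenever $e$ is violated. Put
\[
\Omega=(\{1,\dots,2d+1\}\times W)\sqcup(\mathcal E\times\{1,\dots,R\}),
\]
where each of the two pieces has mass $1/2$, distributed according to the product probability. A point of $\{\pm1\}^\Omega$ is a pair $y=(\sigma,(t_e)_e)$. Let $V=C\,\E_eV_e$. The arguments of $w$ are uniformly distributed, and so
\[
|V(x,y)|\le C\big(1+\|(x_i)\|_{L_2(I)}^2+\|y\|_{L_2(\Omega)}^2\big).
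\]
Thus $\|V\|\le C$. If the constant in the definition of $V$ is large enough, (a) follows from \eqref{eq:hamming} and \eqref{eq:sound}.

For $x\in D$, define $\nu_x$ as follows. Choose $\sigma$ uniformly subject to $\sum_k\sigma_k=w_x$. Given $\sigma$, choose a uniformly random admissible matrix for each $e$, independently. Complete it to $t_e$ with the correct indicators, and set the unused signs equal to $1$. Then (b) holds.

\smallskip
\emph{Third step: moments of low degree.} Under $\nu_x$, any $2d$ shares are independent and uniform. Fix $e$ and $A\subset\{1,\dots,R\}$ with $|A|\le d$, and write $t_e^A=\prod_{r\in A}t_e(r)$. This product is determined by a set of at most $|A|$ rows and columns, together with the bits occurring in the terms $m_j$ of those rows.

Given $\sigma$, the joint law of these rows and columns depends only on the terms $m_j$ of these rows. To see this, take two vectors $(m_j)$ and $(m_j')$ with sum zero that agree on these rows. One of the $d+1$ columns is not in our set. Adding $(m_j+m_j')_j$ to that column is a bijection between the two families of admissible matrices, and it changes none of the rows and columns in our set.

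Consequently there is a function $\kappa_{e,A}(\sigma,\pm1)$ with values in $[-1,1]$, which depends on $\sigma$ through at most $2|A|$ fixed shares, such that
\begin{equation}\label{eq:kappa}
\E_{\nu_x}(t_e^A\mid\sigma)=\kappa_{e,A}(\sigma,x_{i(e)})\qquad(x\in D).
\end{equation}
We give it the value $0$ at those values of its variables that never occur.

\smallskip
\emph{Fourth step: proof of (c).} For $x\in Q$ and $0\le\theta\le2^{-R}$, define a probability $\rho_{\theta,x}$ on $\{\pm1\}^\Omega$ as follows. All the shares are independent and uniform. Given $\sigma$, the vectors $t_e$ are independent, with densities
\[
1+\theta\sum_{1\le|A|\le d}\kappa_{e,A}(\sigma,x_{i(e)})\,t_e^A
\]
with respect to the uniform probability. If $\chi$ is a monomial of degree $k$ on $Z$, then $\int\chi\,d\rho_{\theta,x}$ is a polynomial in $\theta$ of degree at most $k$. If $k\le d$ and $x\in D$, the value of this polynomial at $\theta=1$ is $\int\chi\,d\nu_x$. Indeed, by \eqref{eq:kappa}, both numbers are the mean of the same function of at most $2d$ shares.

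Let $P^\flat$ be the truncation of $P$ in the variable $y$, as in Lemma \ref{lem:trunc}. By independence of the blocks, $\int P^\flat(x,y)\,d\rho_{\theta,x}^L(y)$ is a polynomial in $\theta$ of degree at most $m$. For $x\in D$, its value at $1$ is $\int P^\flat(x,y)\,d\nu_x^L(y)$. Lagrange interpolation gives nodes $\theta_0,\dots,\theta_m\in[0,2^{-R}]$ and real numbers $a_0,\dots,a_m$, depending only on $m$ and $p$, such that
\begin{equation}\label{eq:lagrange}
\int P^\flat(x,y)\,d\nu_x^L(y)=\sum_{k=0}^ma_k\int P^\flat(x,y)\,d\rho_{\theta_k,x}^L(y)\qquad(x\in D).
\end{equation}

It remains to see that the right side is a bounded polynomial in $x$. We can sample from $\rho_{\theta,x}$ by first choosing $\sigma$, then choosing vectors $t_e^+$ and $t_e^-$ for both possible values of $x_{i(e)}$, and finally setting
\[
t_e=\frac{1+x_{i(e)}}2\,t_e^++\frac{1-x_{i(e)}}2\,t_e^-.
\]
Doing this independently in each block defines a random affine map $\Lambda_\theta:Y\to L_p^L(Z)$. Each coordinate of $t_e$ is $\pm1$ or $\pm x_{i(e)}$, and $i(e)$ is distributed according to the weights of $I$. Hence $\|\Lambda_\theta x\|\le1+C\|x\|$. The polynomial
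\[
P'(x)=\sum_{k=0}^ma_k\,\E\,P^\flat(x,\Lambda_{\theta_k}x)
\]
satisfies (c), by \eqref{eq:lagrange} and Lemma \ref{lem:trunc}.
\end{proof}

We now assemble the vectors whose limits will form the copy of $K$. Choose nonempty finite sets $K_1\subset K_2\subset\cdots$ with dense union in $K$. For each $n$ we define, by induction on the \emph{level} $j\ge0$, a cube $Q_{n,j}\subset Y_{n,j}$ and a set
\[
D_{n,j}\subset Q_{n,0}\times\dots\times Q_{n,j}\subset Y_{n,\le j}.
\]
Here $Y_{n,\le j}$ is the average of $Y_{n,0},\dots,Y_{n,j}$ with weights proportional to $1,\dots,2^{-j}$.

At level $0$ we take $D=K_n$, the space $Z=Z_n$ and the measures $\mu_{n,\zeta}$. At level $j\ge1$ we take $D=D_{n,j-1}$, and the space $Z$ and the measures given by Proposition \ref{prop:cert} for this set. In both cases the measures are carried by a cube of $Z$. Apply Lemma \ref{lem:sample} with some $L=L_{n,j}\ge\max(2,n,|D|)$. Let $Y_{n,j}$ be the average of $L_p^L(Z)$ and $L_p^L$ with equal weights, and let $Q_{n,j}$ be its product cube. Put
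\[
D_{n,j}=\{(a,y_{a,\lambda},\phi_\lambda):a\in D,\ 1\le\lambda\le L^n\},
\]
where the entry $a$ is omitted if $j=0$. Thus each level after the first certifies all the preceding ones.

Let $Y_n$ be the average of all the $Y_{n,j}$, with weights $2^{-j-1}$, and let $Q_n=\prod_jQ_{n,j}$. The sets $Q_n$ are compact and exposed with a common constant. A point $\zeta\in K_n$ and a sequence $\lambda=(\lambda_j)_{j\ge0}$ with $1\le\lambda_j\le L_{n,j}^n$ determine, level by level, a point $y_n(\zeta,\lambda)\in Q_n$. We write $y_{\le j}$ for the levels $0,\dots,j$ of $y\in Y_n$.

Split $\N$ into infinite sets $N_0=\{k_1<k_2<\cdots\},N_1,N_2,\dots$. Since $Y_n$ is a weighted $\ell_p$ space, we may identify it isometrically with $\ell_p(N_n)$. With $(e_k)$ the canonical basis, put
\[
s=\frac{1-\|z\|}2,\qquad z_n=1_{\N\setminus N_n}\cdot z+se_{k_n},\qquad r_n=(1-\|z_n\|^p)^{1/p}\ge s,
\]
and define
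\[
x_n(\zeta,\lambda)=z_n+r_ny_n(\zeta,\lambda)\in S_{\ell_p}.
\]
A \emph{basic set} is a set of the form
\begin{equation}\label{eq:basic}
G=\{(n,\lambda):n\in U,\ \lambda_j\notin B_{n,j}\text{ for }0\le j\le m\},
\end{equation}
where $U\in\U$, $m\in\N$ and $|B_{n,j}|\le L_{n,j}^m$. Basic sets are nonempty, since $L_{n,j}^m<L_{n,j}^n$ for $n>m$. The intersection of two basic sets is basic. Let $\mathcal F$ be the filter they generate.

\begin{prop}\label{prop:hom}
There is a contractive unital homomorphism $\Phi:\A_u(B_{\ell_p})\to\B$ with dense range such that
\begin{equation}\label{eq:limit}
\lim_{\mathcal F}\ \max_{\zeta\in K_n}|f(x_n(\zeta,\lambda))-\Phi f(\zeta)|=0\qquad(f\in\A_u(B_{\ell_p})).
\end{equation}
Moreover, $\Phi x'$ is the constant $x'(z)$ for every $x'\in\ell_p'$.
\end{prop}

\begin{proof}
Say that a bounded sequence of functions $P_n$ on $Q_n$ \emph{has limit} $g\in\B$ if
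\[
\lim_{\mathcal F}\ \max_{\zeta\in K_n}|P_n(y_n(\zeta,\lambda))-g(\zeta)|=0.
\]
The limit is unique, respects sums and products, and satisfies $\|g\|\le\sup_n\sup_{Q_n}|P_n|$. In particular, the sequences that have a limit form a uniformly closed set.

We show by induction on $j$ that every bounded sequence $P_n\in\Pol_m(Y_{n,\le j})$ has a limit. Let $n\ge m$, and let $D$, $Z$ and $L$ be as in the construction of level $j$. Apply Lemma \ref{lem:sample}(b) to $P_n(a,\cdot,\cdot)$ for each $a\in D$ (to $P_n$ itself if $j=0$). Outside a set of at most $|D|L^{m+1}\le L^{m+2}$ values of $\lambda_j$, we have
\[
|P_n(a,y_{a,\lambda_j},\phi_{\lambda_j})-\E_aP_n(a,\cdot,\cdot)|\le\|P_n\|/n\quad\text{for all }a\in D.
\]
The exceptional values are excluded by a basic set. So we may replace $P_n$ by its mean over level $j$. Averaging over the tag increases neither the degree nor the norm. If $j=0$, Proposition \ref{prop:seed} now gives the limit. If $j\ge1$, Proposition \ref{prop:cert}(c) replaces the mean, up to an error $O(n^{-\gamma})$, by a bounded sequence in $\Pol_m(Y_{n,\le j-1})$. This completes the induction.

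If $f$ is a polynomial on $\ell_p$, then $P_n(y)=f(z_n+r_ny)$ is a bounded sequence in $\Pol_m(Y_n)$ for some $m$. Setting the levels above $j$ equal to zero changes $P_n$ on $Q_n$ by at most $C_m2^{-j/p}\|f\|$. So this sequence has a limit $\Phi f$. By density, the same holds for every $f\in\A_u(B_{\ell_p})$.

The vectors $x_n(\zeta,\lambda)-z$ are bounded and are supported on the disjoint sets $N_n\cup\{k_n\}$. This proves the assertion on $\Phi x'$. Finally, put
\[
\omega_n(x)=\Big(\frac{x(k_n)-z(k_n)}{s}\Big)^{d+1}.
\]
Since $d+1>p$, we have
\begin{equation}\label{eq:omega}
\sum_n|\omega_n(x)|\le(2/s)^{d+1}\quad(x\in\barB_{\ell_p}),\qquad\omega_{n'}(x_n(\zeta,\lambda))=\begin{cases}1,&n'=n,\\0,&n'\ne n.\end{cases}
\end{equation}
Let $(P_n)$ be the sequence that gives $\zeta_r$ in Proposition \ref{prop:seed}, regarded as a function of level $0$. Then $f(x)=\sum_n\omega_n(x)P_n(1_{N_n}\cdot x/r_n)$ is a continuous polynomial with $\Phi f=\zeta_r$. Hence $\Phi$ has dense range.
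\end{proof}

For a basic set $G$, let $S_G=\{x_n(\zeta,\lambda):(n,\lambda)\in G,\ \zeta\in K_n\}$. Put $C_0=3(2/s)^{d+1}$. In the last step we use the certificates to test the earlier levels, and the tags to exclude the exceptional values of $\lambda$.

\begin{prop}\label{prop:peak}
For each basic set $G$ and each $0<\varepsilon<1$ there is $h\in\A_u(B_{\ell_p})$ such that $\|h\|\le C_0$, $\Phi h=1$, and $|h(x)|\le C_0\varepsilon$ whenever $x\in\barB_{\ell_p}$ and $\dist(x,S_G)\ge\varepsilon$.
\end{prop}

\begin{proof}
Write $G$ as in \eqref{eq:basic}. By adding empty sets $B_{n,j}$, we may assume that $2^{1-m/p}<\varepsilon/4$. Let $k=3m+3$. For $j\le m$ and $y\in Y_n$, let $\phi\in L_p^L$ be the tag component of level $j$ of $y$, where $L=L_{n,j}$. With the tags $\phi_\lambda$ of that level, put
\[
\Theta_{n,j}(y)=\sum_{\lambda\in B_{n,j}}\langle\phi,\phi_\lambda\rangle^{2k}.
\]
By Lemma \ref{lem:sample}(a), the Gram matrix of the unit vectors $\phi_\lambda^{\otimes k}$, $\lambda\in B_{n,j}$, has norm at most $1+L^{m-k/3}\le2$. So $|\Theta_{n,j}(y)|\le2\|\phi\|_{L_2^L}^{2k}\le2\|\phi\|_{L_p^L}^{2k}$, and $\|\Theta_{n,j}\|$ is bounded in $n$. Clearly $\Theta_{n,j}\ge0$ on $Q_n$. Its value at $y_n(\zeta,\lambda)$ is at least $1$ if $\lambda_j\in B_{n,j}$, and at most $L^{m-2k/3}\le1/n$ otherwise.

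Let $V$ be the polynomial of Proposition \ref{prop:cert} for $D_{n,m}$. Let $y^1,\dots,y^{L_{n,m+1}}$ be the blocks of the first component of level $m+1$ of $y$. Define
\[
T_n(y)=\frac1{L_{n,m+1}}\sum_lV(y_{\le m},y^l)+\sum_{j=0}^m\Theta_{n,j}(y).
\]
These polynomials have bounded degrees and norms, and they are nonnegative on $Q_n$. By Proposition \ref{prop:cert}(b),
\begin{equation}\label{eq:complete}
0\le T_n(y_n(\zeta,\lambda))\le(m+1)/n\qquad((n,\lambda)\in G,\ \zeta\in K_n).
\end{equation}

Suppose that $n\in U$, $y\in Q_n$ and $T_n(y)<\delta$. By Proposition \ref{prop:cert}(a), $y_{\le m}$ is within $\delta^{1/p}$ of $y_n(\zeta,\lambda)_{\le m}$ for some $\zeta$ and $\lambda$. The polynomials $\Theta_{n,j}$ are Lipschitz on the ball, uniformly in $n$. So, if $\delta$ is small enough, independently of $n$, they are all less than $1$ at $y_n(\zeta,\lambda)$. This forces $(n,\lambda)\in G$. Also $\|y-y_n(\zeta,\lambda)\|\le\delta^{1/p}+2^{1-m/p}$. We may therefore fix $\delta>0$ such that
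\begin{equation}\label{eq:gap}
n\in U,\quad y\in Q_n,\quad T_n(y)<\delta\quad\Longrightarrow\quad\dist(z_n+r_ny,S_G)<\varepsilon/2.
\end{equation}

Write $x\in\ell_p$ as $x=w+r_ny$, with $y\in Y_n$ and $w$ supported outside $N_n$. Let $q_n$ expose $Q_n$, and put
\[
g_n(x)=p\sum_i\overline{z_n(i)}\,|z_n(i)|^{p-2}(w(i)-z_n(i))+r_n^p(q_n(y)-1).
\]
This is a bounded sequence in $\Pol_2(\ell_p)$, and $g_n=0$ on $z_n+r_nQ_n$. By \eqref{eq:exposed} and \eqref{eq:convex},
\[
\re g_n(x)\le\|x\|^p-1-c\dist(x,z_n+r_nQ_n)^p.
\]
For $\tau_1,\tau_2>0$ let $h_n(x)=\exp(\tau_2g_n(x)-\tau_1T_n(y))$. Since $r_n\ge s$, the functions $x\mapsto T_n(y)$ have a common Lipschitz constant $C_1$ on $\barB_{\ell_p}$. Given $x\in\barB_{\ell_p}$, let $z_n+r_n\widetilde y$ be a nearest point of $z_n+r_nQ_n$, at distance $t$. Then
\[
\log|h_n(x)|\le\tau_1C_1t-\tau_2ct^p-\tau_1T_n(\widetilde y).
\]
First choose $\tau_1$ with $\exp(1-\tau_1\delta)\le\varepsilon$. Then choose $\tau_2$ so large that $\tau_1C_1t-\tau_2ct^p$ is at most $1$ for all $t\ge0$, and at most $\log\varepsilon$ for $t\ge\varepsilon/2$. It follows that $\|h_n\|\le3$. If $n\in U$ and $\dist(x,S_G)\ge\varepsilon$, then by \eqref{eq:gap} either $t\ge\varepsilon/2$ or $T_n(\widetilde y)\ge\delta$. In both cases $|h_n(x)|\le\varepsilon$.

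Now put $h=\sum_{n\in U}\omega_nh_n$. The map $(\omega_n)_n$ is a continuous $\ell_1$-valued polynomial, and $(h_n)_n$ is the exponential of a continuous $\ell_\infty$-valued polynomial. So $h$ is entire and bounded on bounded sets, and belongs to $\A_u(B_{\ell_p})$. The two bounds on $h$ follow from \eqref{eq:omega}. By \eqref{eq:limit}, \eqref{eq:omega} and \eqref{eq:complete}, $\Phi h=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Direct the pairs $(G,\varepsilon)$ by letting both entries decrease, and let $h_{G,\varepsilon}$ be the functions of Proposition \ref{prop:peak}. For $f\in\A_u(B_{\ell_p})$,
\[
\|h_{G,\varepsilon}f\|\le C_0\varepsilon\|f\|+C_0\sup\{|f(x)|:x\in\barB_{\ell_p},\ \dist(x,S_G)<\varepsilon\}.
\]
By \eqref{eq:limit} and the uniform continuity of $f$, the upper limit of the right side is at most $C_0\|\Phi f\|$. Lemma \ref{lem:criterion} shows that $\Phi$ is onto and that $\iota(\psi)=\psi\circ\Phi$ is a homeomorphism onto a generalized peak set $E$. Proposition \ref{prop:hom} gives $E\subset\M_z$. This proves (a), and (b) follows from the properties of peak sets recalled in Section 2.

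If $\zeta\in K$, choose points $\zeta^{(n)}\in K_n$ converging to $\zeta$. By \eqref{eq:limit}, $\iota(\zeta)$ is the limit along $\mathcal F$ of the evaluations at $x_n(\zeta^{(n)},\lambda)$. Conversely, suppose that $\iota(\psi)=\lim_\beta\delta_{x_\beta}$. Fix $f_1,\dots,f_k\in\A_u(B_{\ell_p})$ and $\eta>0$. We can choose $G$ and $\varepsilon<1/C_0$ so that, for each $x\in\barB_{\ell_p}$ with $\dist(x,S_G)<\varepsilon$, some $\zeta\in K$ satisfies $\max_i|f_i(x)-\Phi f_i(\zeta)|<\eta$. Since $h_{G,\varepsilon}(x_\beta)\to1$, this applies to $x_\beta$ eventually. Hence $\max_i|\psi(\Phi f_i)-\Phi f_i(\zeta)|<2\eta$ for some $\zeta\in K$. As $\Phi$ is onto and $K$ is closed, $\psi\in K$. This proves (c).

Finally, for $U\subset\N$, the polynomial $\sum_{n\in U}\omega_n$ equals $1$ on $E$ if $U\in\U$, and $0$ otherwise. So the $2^{\mathfrak c}$ free ultrafilters on $\N$ give pairwise disjoint sets $E$.
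\end{proof}

\begin{rem}
The theorem also holds, for the same points $z$, in any uniformly convex space $X$ with a norm-one projection $\Pi$ onto an isometric copy of $\ell_p$. Examples are $L_p[0,1]$ and the Schatten class $\mathcal S_p$. Use the homomorphism $f\mapsto\Phi(f|_{\ell_p})$ and the functions $h_{G,\varepsilon}\circ\Pi$. If $x\in\barB_X$ and $\Pi x$ is within $\varepsilon$ of $x_0\in S_G$, then $\|x+x_0\|\ge2-\varepsilon$. So $x$ is uniformly close to $x_0$, and the last proof applies.
\end{rem}

\subsection{\textsc{The shape of Gleason parts}}

Izzo and Papathanasiou \cite{IP} proved that every nonempty $\sigma$-compact metrizable space is homeomorphic to a Gleason part of a uniform algebra whose spectrum is metrizable and contains no analytic discs. Theorem \ref{thm:main} transfers all these examples to a single classical algebra.

\begin{cor}\label{cor:parts}
Let $2<p<\infty$. A nonempty metrizable space $T$ is homeomorphic to a Gleason part of $\A_u(B_{\ell_p})$ if and only if it is $\sigma$-compact. In that case, for each $z\in B_{\ell_p}$, the fiber $\M_z$ contains $2^{\mathfrak c}$ Gleason parts which are homeomorphic to $T$ and contain no analytic disc.
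\end{cor}

\begin{proof}
The part $\GP(\varphi)$ is the union of the $w^*$-compact sets $\{\psi:\|\varphi-\psi\|\le2-1/k\}$, $k\in\N$. For the converse and the last assertion, apply Theorem \ref{thm:main} to the algebra of \cite{IP}.
\end{proof}

So there are parts of every finite cardinality, and parts homeomorphic to an arc, to the Cantor set or to $\mathbb Q$. Other choices of $\B$ bear on the questions raised in \cite{CDR}. Item (a) below confirms, for $p>2$, the conjecture at the end of \cite[Sect.~3]{CDR} that every interior fiber contains strong boundary points.

\begin{cor}\label{cor:other}
Let $2<p<\infty$ and $z\in B_{\ell_p}$. Then $\M_z$ contains $2^{\mathfrak c}$ objects of each of the following kinds:
\begin{enumerate}[\upshape(a)]
\item strong boundary points;
\item one-point Gleason parts which lie in the corona and are not strong boundary points;
\item Gleason parts which are analytic discs contained in the corona;
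\item Gleason parts which are analytic discs with exactly one point outside the corona.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), take $\B=\C$. For (b), take a separable uniform algebra with a one-point part off its Shilov boundary, such as the doubly generated one in \cite{Izz}, and let $K$ be its Shilov boundary. A point of the corona is not a strong boundary point, because the closure of the evaluations is a closed boundary. For (c) and (d), take the disc algebra, with $K$ equal to the unit circle and to the unit circle together with the origin, respectively.
\end{proof}

\section{The case $p=2$}

The hypothesis $p>2$ was used in \eqref{eq:signs}, and again to get $c_2\ne0$ in Lemma \ref{lem:Sigma}. It cannot be relaxed to $p\ge2$. In a Hilbert space, complex conjugation can be recovered from the gradient of a peak function.

\begin{prop}\label{prop:hilbert}
If $E$ is a generalized peak set of $\A_u(B_{\ell_2})$ other than the whole spectrum, then $\A_u(B_{\ell_2})|_E=C(E)$.
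\end{prop}

\begin{proof}
There is a nonconstant $f$ of norm one with $f=1$ on $E$. Composing with an automorphism of the disc, we may assume that $f(0)=0$, so that $|f(x)|\le\|x\|$. Let $x,y$ be orthogonal unit vectors and let $0\le r<1$. Cauchy's inequality on the disc $\{rx+\xi y:|\xi|^2<1-r^2\}$, applied to $f$ and to $f^k$, gives
\[
|d(f^k)(rx)(y)|\le\frac{\min(1,kr^{k-1})}{\sqrt{1-r^2}}.
\]
The integral of the right side over $[0,1]$ tends to $0$ as $k\to\infty$. Choose $\rho_k<1$ with $|f(\rho_kx)^k-f(x)^k|\le1/k$ on $\barB_{\ell_2}$. Identify $\ell_2'$ with $\ell_2$ through the bilinear pairing, and put
\[
G_k(x)=\int_0^{\rho_k}d(f^k)(rx)\,dr.
\]
This map is holomorphic and bounded on a ball of radius greater than one. The pairing of $G_k(x)$ with $x$ is $f(\rho_kx)^k$, and its pairing with $y$ tends to $0$ uniformly. Hence $\|G_k(x)-f(x)^k\overline x\|\to0$ uniformly on $S_{\ell_2}$.

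Let $P$ be an $m$-homogeneous polynomial, and let $P^*$ be the polynomial $P^*(x)=\overline{P(\overline x)}$. Then $P^*\circ G_k-f^{km}\overline P\to0$ uniformly on $S_{\ell_2}$, and so on its closure $\Gamma$ in the spectrum. Thus $P^*\circ G_k\to\overline P$ uniformly on $E\cap\Gamma$. Each $\varphi\in E$ has a representing probability measure on the boundary $\Gamma$. This measure is carried by every peak set containing $\varphi$, hence by $E\cap\Gamma$. Integrating, we see that $P^*\circ G_k\to\overline P$ uniformly on $E$. The closed algebra $\A_u(B_{\ell_2})|_E$ is therefore self-adjoint, and the Stone--Weierstrass theorem finishes the proof.
\end{proof}

We do not know whether Theorem \ref{thm:main} holds for $1<p<2$. In that range the quadratic forms used above are not bounded independently of the dimension, so a different construction would be needed.

\end{document}
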